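# Planar Greedy Drawings of 3-Connected Planar Graphs from Greedy Layouts on a Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *greedy* drawing of a graph, for any two distinct vertices $s$ and $t$, some neighbor of $s$ is closer to $t$ than $s$ is. Da Lozzo, D'Angelo, and Frati proved that 3-connected planar graphs have drawings that are both planar and greedy.

We give a short, elementary proof of their theorem. We make the $x$-coordinates greedy on their own, so that the $y$-coordinates only have to ensure planarity. The proof is a single induction, and it involves no estimates on angles. Combined with Tutte's spring theorem, the same $x$-coordinates also prove the convex greedy embedding conjecture of Papadimitriou and Ratajczak.

## 1 Introduction

In *greedy routing*, a node of a network hands each packet to a neighbor that is nearer to the packet's destination. Such a neighbor need not exist if the nodes use their physical locations. Rao et al. [15] therefore suggested routing on *virtual coordinates*, computed from the topology of the network.

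This leads to a graph drawing problem. A straight-line drawing in the Euclidean plane is *greedy* if, for any two distinct vertices $s$ and $t$, some neighbor of $s$ (possibly $t$ itself) is strictly closer to $t$ than $s$ is. Papadimitriou and Ratajczak [14] made two conjectures about such drawings.

**Conjecture 1** (Greedy embedding conjecture). *All 3-connected planar graphs have greedy drawings.*

**Conjecture 2** (Convex greedy embedding conjecture). *All 3-connected planar graphs have planar greedy drawings whose faces are bounded by convex polygons.*

Conjecture 1 was proved by Leighton and Moitra [13] and, independently, by Angelini, Frati, and Grilli [1]. Their drawings may have crossings. Da Lozzo, D'Angelo, and Frati [4] showed that crossings can be avoided, and our purpose is to give a simpler proof of this result.

**Theorem 1** ([4]). *If $G$ is planar and 3-connected, then $G$ has a straight-line drawing that is planar and greedy.*

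The proof in [4] applies two decompositions of *strong circuit graphs*, which go back to Chen and Yu [2]. It maintains six geometric properties that depend on an angle parameter and must survive a displacement of one vertex. These properties are verified for a base construction and three inductive constructions.

Our starting point is that the drawings in [4] are almost flat, which suggests establishing greediness on a line. There, two greedy layouts can be concatenated as soon as two adjacencies are present (Lemma 2). One decomposition (Lemma 3) supplies exactly these adjacencies, and it also tells us how to choose $y$-coordinates that avoid crossings. From the theory of plane graphs we only need the Jordan curve theorem and the fact that the faces of a 2-connected plane graph are bounded by cycles.

Since the $y$-coordinates play no role in greediness, they can instead be chosen by Tutte's method. This takes one more paragraph and proves Conjecture 2, which is listed as open in [5] and of which we know no earlier proof.

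**Theorem 2.** *If $G$ is planar and 3-connected, then $G$ has a planar greedy drawing in which every face is bounded by a strictly convex polygon.*

**Related results.** Dhandapani [6] proved Theorem 1 for triangulations. Wang and He [17] obtained strictly convex drawings that are greedy with respect to a non-Euclidean distance.

Several of our tools come from earlier work. Flattening a planar drawing to make it greedy is used in [4] for graphs with a Hamiltonian path, and keeping two parts of a drawing far apart is an ingredient of Case B of [4]. Deleting an external vertex and placing the exposed path in convex position is a classical step in convex drawing algorithms [3]. Planar and convex drawings with one prescribed coordinate were constructed by Eades et al. [8] and by Hong and Nagamochi [11], respectively. We take from Kleist et al. [12] the idea of prescribing a coordinate through the weights in Tutte's theorem.

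## 2 Preliminaries

All graphs are finite and simple.

**Plane graphs.** A vertex of a plane graph is *external* if it lies on the outer face, and *internal* otherwise. Every face of a 2-connected plane graph is bounded by a cycle [7, Section 4.2].

Suppose that a directed path or cycle visits $a,w,b$ consecutively. The edges that come strictly after $wa$ and strictly before $wb$ in counter-clockwise order around $w$ are *on its right* at $w$. Those strictly after $wb$ and before $wa$ are *on its left*. A directed cycle divides the plane into two open regions. Its *right region* contains the edges on its right, and its *left region* contains those on its left.

**Layouts.** A *layout* of a graph is an injective map $x$ from its vertices to $\mathbb R$. It orders the vertices, so we can speak of *earlier*, *later*, *first*, and *last* vertices. Its *width* is the distance between the first and the last vertex.

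A layout is *greedy* if, for any two distinct vertices $s$ and $t$, some neighbor $s'$ of $s$ satisfies $|x(s')-x(t)|<|x(s)-x(t)|$. Taking $t$ to be the last or the first vertex gives the following.

$(\ast)$ *In a greedy layout, every vertex but the last has a later neighbor, and every vertex but the first has an earlier neighbor.*

**Lemma 1.** *Suppose that the $x$-coordinates of a straight-line drawing form a greedy layout. Then its image under $(x,y)\mapsto(x,\varepsilon y)$ is greedy for all sufficiently small $\varepsilon>0$.*

*Proof.* For each ordered pair $(s,t)$, fix a neighbor $s'$ as in the definition of a greedy layout. The finitely many strict inequalities "$s'$ is closer to $t$ than $s$ is" hold for $\varepsilon=0$, and hence for small $\varepsilon>0$. ∎

For $\varepsilon>0$ this map is an affine bijection, so it preserves planarity and strict convexity.

**Lemma 2.** *Let $A$ and $B$ be vertex-disjoint subgraphs of a graph $F$ that together contain all its vertices, each with a greedy layout. Suppose that, in $F$, the last vertex of $A$ has a neighbor in $B$ and the first vertex of $B$ has a neighbor in $A$. Then translating the layout of $B$ far enough in the positive direction gives a greedy layout of $F$.*

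*Proof.* Make the gap between the two layouts larger than both widths. Pairs within $A$ or within $B$ need no attention, so let $s\in A$ and $t\in B$. If $s$ is not last in $A$, then by $(\ast)$ it has a later neighbor in $A$, which is closer to $t$. If $s$ is last in $A$, then it has a neighbor in $B$. The distance from this neighbor to $t$ is at most the width of $B$, whereas the distance from $s$ to $t$ is at least the gap. The case $s\in B$, $t\in A$ is symmetric. ∎

**Geometry.** A straight-line drawing of a path $P$ is a *cup* if the $x$-coordinates of the vertices and the slopes of the edges both increase strictly along $P$. Its convex hull $\operatorname{conv}(P)$ is bounded from below by the cup and from above by the segment joining its ends.

## 3 Proof of Theorem 1

Fix a 3-connected plane graph $G$. The induction runs over the following subgraphs of $G$.

**Definition 1.** A *pocket* is a pair $(H,P)$, where $H$ is a subgraph of $G$ and $P=(p_1,\dots,p_k)$ is a path in $H$ with $k\ge2$, such that:

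- **(a)** every vertex of $H$ not on $P$ is internal in $G$, and all its edges in $G$ belong to $H$; and
- **(b)** no edge of $H$ is on the right of $P$ at any of $p_2,\dots,p_{k-1}$.

Since $G$ is 3-connected and has at least three external vertices, we have the following.

$(\ast\ast)$ *Every non-empty set $Y$ of internal vertices has at least three neighbors outside $Y$.*

Indeed, deleting at most two such neighbors would otherwise separate $Y$ from an external vertex.

We now show how to split a pocket into two smaller ones; see Fig. 1.

```
                          H_2
    q_1 ---- q_2 ---- q_3
     |      /            \
     |    /               \
     |  /       H_1        \
    p_1 ---- p_2 -- ... -- p_j -- ... -- p_k
```
*Figure 1. The decomposition of Lemma 3, with $r=4$.*

**Lemma 3.** *Let $(H,P)$ be a pocket such that $k\ge3$ and $p_1p_k\notin E(H)$. Then there are an index $j$ with $1<j<k$ and pockets $(H_1,P_1)$ and $(H_2,P_2)$ contained in $H$, where*
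$$P_1=(p_1,\dots,p_j),\qquad P_2=(q_1,\dots,q_r=p_j,\;p_{j+1},\dots,p_k),\qquad r\ge 1,$$
*such that:*

- *(i) $H_1$ and $H_2$ share only $p_j$, and together they contain all the vertices of $H$;*
- *(ii) every edge of $H$ in neither $H_1$ nor $H_2$ has the form $p_1q_i$ with $i<r$; and*
- *(iii) $p_1q_1\in E(H)$.*

*Proof.* If $p_2$ is the only neighbor of $p_1$ in $H$, take $j=2$ and $r=1$, let $H_1$ be the edge $p_1p_2$, and let $H_2=H-p_1$.

Otherwise, list the neighbors of $p_1$ in $H$ in counter-clockwise order, starting from $p_2$, and let $q_1\neq p_2$ be the final one. This gives (iii). Since $G-p_1$ is 2-connected, its face containing the point $p_1$ is bounded by a cycle $L$, which passes through all the neighbors of $p_1$. Direct $L$ so that this face is its right region.

Follow $L$ from $q_1$ until it first meets $P$, as it must because $p_2\in L$. We obtain a path $Q=(q_1,\dots,q_r=p_j)$ with $j>1$, where $r=1$ if $q_1$ is on $P$. By (a), $Q$ lies in $H$. Consider the directed cycle
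$$Z=(p_1,q_1,\dots,q_r=p_j,\;p_{j-1},\dots,p_1).$$
It has two properties.

**(Z1)** *No edge of $H$ is on the left of $Z$ at any of $p_1,\dots,p_{j-1}$.* At $p_1$ this follows from the choice of $q_1$. At the other vertices it follows from (b), since $Z$ traverses $P$ backwards.

**(Z2)** *Every edge on the right of $Z$ at one of $q_1,\dots,q_{r-1}$ ends at $p_1$.* Indeed, $Z$ and $L$ use the same edges at these vertices, except that $Z$ enters $q_1$ from the right region of $L$. So such an edge lies in the right region of $L$, which contains only $p_1$ and its edges.

Let $H_1$ consist of $Z$ and the part of $H$ in the right region of $Z$, with the vertices $q_1,\dots,q_{r-1}$ deleted. Let $H_2$ consist of $Q$ and the part of $H$ in the left region of $Z$. By (Z1), $H_2$ contains both ends of each of its edges, so it is a subgraph. Now (i) holds by construction, and (ii) follows from (Z2).

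Suppose that $j=k$. Then $q_1\ne p_k$, because $p_1p_k\notin E(H)$. Hence $Y=V(H_2)\setminus\{p_k\}$ is non-empty, and it is disjoint from $P$. By (a), (i), and (ii), it consists of internal vertices and has no neighbors outside $Y$ other than $p_1$ and $p_k$. This contradicts $(\ast\ast)$, so $j<k$.

Let $e$ be the edge by which $Z$ enters $p_j$. It is not an edge of $P$, so by (b) it is on the left of $P$. Thus $e$, $p_jp_{j-1}$, $p_jp_{j+1}$ appear in this counter-clockwise order around $p_j$. It follows that $p_jp_{j+1}$ is on the left of $Z$. Since $p_{j+1},\dots,p_k$ are not on $Z$, the whole path $P_2$ lies in $H_2$.

It remains to check that both pairs are pockets. They inherit (a), because by (i) and (ii) a vertex of $H_i$ not on $P_i$ is not on $P$ and keeps all its edges in $H_i$. The pair $(H_1,P_1)$ inherits (b). Finally, an edge on the right of $P_2$ is on the right of $Z$, or is $p_jp_{j-1}$, or is on the right of $P$. No such edge belongs to $H_2$. ∎

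The next theorem is the statement that we prove by induction.

**Theorem 3.** *For every pocket $(H,P)$ with $P=(p_1,\dots,p_k)$, there is a layout $x$ of $H-p_k$ with the following properties.*

1. *The layout is greedy.*
2. *Its first vertex is $p_1$, its last vertex is adjacent to $p_k$ in $H$, and $x(p_1)<\dots<x(p_{k-1})$.*
3. *Let $x(p_k)$ be any number larger than all the other values of $x$, and draw $P$ as any cup with $x$-coordinates given by $x$. Then this cup extends to a planar straight-line drawing of $H$, with $x$-coordinates given by $x$, in which the vertices not on $P$ lie in the interior of $\operatorname{conv}(P)$.*

Leaving $p_k$ out of the layout is what makes the induction work. The two pockets of Lemma 3 share $p_j$, but only the second one places it. The layout of the first one then ends with a neighbor of $p_j$, as Lemma 2 requires.

*Proof.* We use induction on the number of edges of $H$.

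**Base case.** If $k=2$, then (a) and $(\ast\ast)$ show that $H$ has no vertex outside $P$. So $H$ is a single edge, and any value of $x(p_1)$ will do.

**Inductive case.** Let $k\ge3$. If $p_1p_k\in E(H)$, use the layout for the pocket obtained by deleting this edge. Properties 1 and 2 carry over. In the drawing of Property 3, all the other vertices lie strictly below the line through $p_1$ and $p_k$, so the edge can be put back.

Otherwise, apply Lemma 3. Induction gives layouts of $A=H_1-p_j$ and $B=H_2-p_k$, whose vertex sets partition that of $H-p_k$. The last vertex of $A$ is adjacent to $p_j$, which lies in $B$ because $j<k$. The first vertex of $B$ is $q_1$, which is adjacent to $p_1\in A$ by (iii). Hence Lemma 2 gives a greedy layout $x$ of $H-p_k$ in which $A$ precedes $B$. This proves Property 1, and Property 2 follows from Property 2 for $A$ and $B$.

For Property 3, let $P$ be drawn as a cup, and let $\ell$ be the line through $p_1$ and $p_j$. Call the signed vertical distance of a point above $\ell$ its *height*. The path $P_1$ is a cup whose vertices have height at most $0$, while $p_{j+1},\dots,p_k$ have positive height. By Property 2 for $B$,
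$$x(p_1)<x(q_1)<\dots<x(q_r)=x(p_j).$$
Place each $q_i$ at height
$$h_i=\eta\,\bigl(x(p_j)-x(q_i)\bigr)^2,$$
where $\eta>0$ is so small that $q_1,\dots,q_{r-1}$ lie in the interior of the triangle $p_1p_jp_k$. Then $h_1>\dots>h_r=0$, and the points $q_i$ lie on a parabola tangent to $\ell$ at $p_j$. So the slopes along $(q_1,\dots,q_r)$ increase and are smaller than the slope of $\ell$, which is smaller than that of $p_jp_{j+1}$. Thus $P_2$ is a cup as well.

Property 3 is unaffected by translating a layout. Since $p_j$ is later than all of $A$, and $p_k$ is later than all of $B$, induction extends the two cups to planar drawings of $H_1$ in $\operatorname{conv}(P_1)$ and of $H_2$ in $\operatorname{conv}(P_2)$. Both hulls lie in $\operatorname{conv}(P)$, so all the vertices not on $P$ lie in its interior. The two hulls meet only at $p_j$, since every other point of $\operatorname{conv}(P_2)$ has positive height.

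By (ii), each remaining edge is a segment $p_1q_i$ with $i<r$. Along it the height increases strictly from $0$ to $h_i$, so it meets $\operatorname{conv}(P_1)$ only at $p_1$. A point of $\operatorname{conv}(P_2)$ with $x$-coordinate at most $x(q_i)$ lies on or above the path $(q_1,\dots,q_i)$, and hence has height at least $h_i$. So the segment meets $\operatorname{conv}(P_2)$ only at $q_i$. In particular it contains no other vertex of $P_2$, and two such segments share only $p_1$. The drawing of $H$ is therefore planar. ∎

We can now derive Theorem 1. Traverse the outer cycle of $G$ with the outer face on the right, and omit one edge to obtain a path $P=(p_1,\dots,p_k)$ through all the external vertices. Then $(G,P)$ is a pocket.

Theorem 3 gives a greedy layout of $G-p_k$ whose last vertex is adjacent to $p_k$. By Lemma 2, with $B$ consisting of $p_k$ alone, it extends to a greedy layout $x$ of $G$ in which $p_1$ is first, $p_k$ is last, and $x(p_1)<\dots<x(p_k)$.

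Place the vertices of $P$ on the parabola $y=x^2$, so that $P$ is a cup. By Property 3, this cup extends to a planar straight-line drawing of $G$ whose $x$-coordinates form the greedy layout $x$. Lemma 1 turns it into a planar greedy drawing. This proves Theorem 1. ∎

## 4 Proof of Theorem 2

We keep the layout $x$ and replace Property 3 with Tutte's theorem, in its version for weights that need not be symmetric.

**Theorem 4** (Tutte [16]; see Floater [9] and Gortler, Gotsman, and Thurston [10]). *Let $G$ be a 3-connected plane graph whose external vertices are placed, in their cyclic order, at the corners of a strictly convex polygon. For each internal vertex $w$ and each neighbor $z$ of $w$, let $\lambda_{wz}>0$. Then this placement has a unique extension $\Gamma$ to all the vertices such that*
$$\sum_{z\in N(w)}\lambda_{wz}\bigl(\Gamma(z)-\Gamma(w)\bigr)=0\qquad\text{for every internal vertex } w.$$
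*The resulting straight-line drawing is planar, and its faces are bounded by strictly convex polygons.*

Place $p_1,\dots,p_k$ on the parabola $y=x^2$ as before. In this order they form a strictly convex polygon. An internal vertex $w$ is neither first nor last, so by $(\ast)$ it has both earlier and later neighbors. Let $S^-_w>0$ and $S^+_w>0$ be the sums of $|x(z)-x(w)|$ over its earlier and its later neighbors $z$, respectively. Set $\lambda_{wz}=1/S^-_w$ if $z$ is earlier than $w$, and $\lambda_{wz}=1/S^+_w$ otherwise. Then
$$\sum_{z\in N(w)}\lambda_{wz}\bigl(x(z)-x(w)\bigr)=-1+1=0.$$
The equations of Theorem 4 treat the two coordinates separately and have a unique solution. Hence the $x$-coordinates of $\Gamma$ are exactly the greedy layout $x$. Applying Lemma 1 to $\Gamma$ proves Theorem 2. ∎

## 5 Conclusions

Every 3-connected planar graph has a greedy layout on a line, and both planar and strictly convex greedy drawings arise by lifting this layout. The construction makes no attempt to save space, since each use of Lemma 2 more than doubles the larger of the two widths. It therefore does not answer the question, discussed in [5], of whether these graphs have planar greedy drawings on a grid of polynomial size.
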